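\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\cala}{{\mathcal A}}
\newcommand{\cale}{{\mathcal E}}
\newcommand{\calj}{{\mathcal J}}
\newcommand{\calp}{{\mathcal P}}
\newcommand{\calq}{{\mathcal Q}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
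\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\pstep}{\noindent{\bf Proof. Step 1: }}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1: }}
\newcommand{\epf}{\ $\blacksquare$\medskip}

\begin{document}

\begin{center}
{\Large\bf Attracting basins over Stein manifolds\\[2mm] are vector bundles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A {\bf family of contractions} is a holomorphic submersion $X\to S$ with an
automorphism which contracts each fiber to a point. We prove that every family
of contractions over a Stein manifold is isomorphic to a holomorphic vector
bundle, with no assumption on the resonances. Thus the basin of a Stein manifold
of transversally attracting fixed points is biholomorphic to its normal bundle,
and the Fatou--Bieberbach maps of a family of attracting fixed points can be
chosen holomorphically in a Stein parameter. The proof uses a Poincar\'e--Dulac
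theorem over local rings which need not be Henselian. As an application, we
describe the Fatou components of an automorphism of a Stein manifold which
contain a periodic point without irrationally neutral multipliers.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Families of contractions: history and definition}

Let $\pi:X\to S$ be a holomorphic submersion with $n$-dimensional fibers $X_s$
and a holomorphic section, whose image we identify with $S$. Let $\gamma$ be an
automorphism of $X$ which preserves each fiber and fixes $S$ pointwise. We call
$(X,\gamma)$ {\bf a family of contractions} if the eigenvalues
$\lambda_1(s),\dots,\lambda_n(s)$ of $D\gamma$ on $T_sX_s$ have absolute value
less than 1 for all $s\in S$, and $\gamma^k(x)\to\pi(x)$ for all $x\in X$. We
write $N$ for the normal bundle of $S$, with the fibers $N_s=T_sX_s$.

There are two basic examples. One is the union of the basins of an attracting
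fixed point in a holomorphic family of automorphisms. The other is the basin of
a submanifold of transversally attracting fixed points of a single automorphism,
an object studied by Y.~Nishimura \cite{Ni}.

When $S$ is a point, $X$ is biholomorphic to $\C^n$. This theorem goes back to
Poincar\'e, Fatou and Bieberbach; for the general case, see Sternberg \cite{St}
and Rosay--Rudin \cite{RR}. We are concerned with its relative version:
{\em is $X$ isomorphic to $N$ over $S$?}

Two partial answers are classical. A {\bf resonance} at $s$ is a relation
$\lambda_i(s)=\lambda(s)^\alpha$ with $|\alpha|\geq2$. If there is no resonance
at any point of $S$, the linearizing maps tangent to the identity are unique and
holomorphic in $s$, and they identify $X$ with $N$ (see \cite{BR} for recent
results on linearization with parameters). In the presence of resonances, the
Poincar\'e--Dulac theorem with parameters (\cite{Br}, \cite{Ar}; compare
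\cite{Ha}) shows that $X\to S$ is locally trivial.

Local triviality does not answer the question, because Grauert's Oka principle
fails for the automorphism group of $\C^n$. Skoda \cite{Sk} and Demailly
\cite{De} constructed bundles with fiber $\C^2$ and Stein base whose total space
is not Stein. Rosay \cite{Ro} found such a bundle over the disk, with polynomial
transition maps. Neither can one repeat the argument of \cite{RR} over the whole
base. It rests on a triangular normal form, and the resonances at two points of
$S$ may require opposite orderings of the coordinates
(Example \ref{no_triangular}). We know of no earlier global result which allows
this, even for $n=2$ and $S$ a disk.

\subsection{The triviality theorem and its applications}

We answer the question for all Stein bases: {\em every family of contractions
over a Stein manifold is isomorphic to the vector bundle $N$}
(Theorem \ref{main}). Over any compact part of $S$, the isomorphism can be
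chosen so that $\gamma$ becomes a polynomial automorphism whose iterates have
bounded degree (Theorem \ref{compact}). The conclusion fails for some family
over each base with $H^1(S,\calo_S)\neq0$ (Example \ref{non_Stein}).

It follows that the basin of a Stein manifold of transversally attracting fixed
points is its normal bundle (Theorem \ref{basin}), and that the stable manifolds
of a family of hyperbolic fixed points can be uniformized simultaneously
(Corollary \ref{stable}).

For an automorphism of a Stein manifold, the Stein condition on the manifold of
fixed points comes for free. We deduce that a Fatou component is a vector bundle
whenever it contains a periodic point whose neutral multipliers are roots of
unity (Theorem \ref{Fatou}). This holds in any dimension, and should be compared
with the description of recurrent components of dissipative H\'enon maps by
Bedford and Smillie \cite{BS}. Components with an irrational rotation are not
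treated here.

\subsection{Root functions and locally polynomial algebras}

For a single contraction, the root vectors of the composition operator
$\gamma^*$ span an algebra which plays the role of the polynomial ring, and the
eigenvalues of $\gamma^*$ can be read off the jets at the fixed point. This
technique is used by Ornea and Verbitsky in \cite{OV1} and
\cite[Section 5.2]{OV2}.

In a family the eigenvalues cross, so a single root space has no global meaning.
However, the characteristic polynomial of $\gamma^*$ on the $d$-jets is defined
on all of $S$. Substituting $\gamma^*$ into its powers and taking kernels, we
obtain coherent sheaves on $S$. Their union $\cala$ is a sheaf of algebras,
locally isomorphic to $\calo_S[z_1,\dots,z_n]$.

Bass, Connell and Wright \cite{BCW} proved that a locally polynomial algebra is
a symmetric algebra. Their theorem needs local triviality in the Zariski
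topology, and here lies the main difficulty. The Poincar\'e--Dulac coordinates
are obtained by sorting the eigenvalues according to their absolute values. As
the eigenvalues have monodromy, these coordinates exist only on an \'etale cover
of the base.

We resolve this in Theorem \ref{formal} by passing to the universal family of
polynomial maps. There the \'etale cover is locally an open subset of an affine
space. Hence any polynomial automorphism defined on the cover can be
approximated, along a hypersurface, by automorphisms defined on the base. The
resulting coordinates are no longer triangular, but they descend. Patching along
a hypersurface over which an \'etale neighbourhood splits is borrowed from
Lindel's work on projective modules \cite{Li}.

Finally, we pass from compact subsets of $S$ to $S$ by the Anders\'en--Lempert
theory with parameters (\cite{AL}, \cite{FR}, \cite{Ku}), following the argument
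of Wold \cite{W} for increasing unions of Fatou--Bieberbach domains.

\section{Preliminaries on algebras and Stein compacts}

All rings are commutative Noetherian $\C$-algebras. The following result is the
algebraic basis of the paper.

\begin{theorem}\label{BCW}(\cite[Theorem 4.4]{BCW})
Let $A$ be a finitely generated $R$-algebra such that $A_\m$ is a polynomial
$R_\m$-algebra for each maximal ideal $\m\subset R$. Then $A\cong\Sym_R(P)$ for
a finitely generated projective $R$-module $P$.
\end{theorem}

\begin{remark}\label{augmentation}
Suppose also that $A=R\oplus I$ for an ideal $I$. After a translation, the
isomorphism maps $P$ into $I$, and then it identifies $P$ with $I/I^2$. In
particular, $A$ is a polynomial algebra if $I/I^2$ is free.
\end{remark}

Let $S$ be a Stein manifold. We call a compact set $K\subset S$ {\bf admissible}
if it is holomorphically convex and semianalytic. Embedding $S$ in some $\C^q$
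and intersecting it with closed balls, we obtain an exhaustion of $S$ by
admissible compacts. We write $\calo(K)$ and $\Gamma(K,\mathcal F)$ for the
germs of functions and of sections along $K$.

\begin{claim}\label{Stein}
Let $K$ be an admissible compact.
\begin{description}
\item[(i)] The ring $\calo(K)$ is Noetherian, and its maximal ideals are the
ideals $\m_s$ of the points $s\in K$.
\item[(ii)] The functor $\Gamma(K,\cdot)$ is exact on coherent sheaves, and
$\Gamma(K,\mathcal F)$ generates the stalks of a coherent sheaf $\mathcal F$
on $K$.
\item[(iii)] A morphism of coherent sheaves which is bijective on the stalks at
$s\in K$ induces an isomorphism of the localizations $\Gamma(K,\cdot)_{\m_s}$.
\end{description}
\end{claim}

\pf
The Noetherian property is Frisch's theorem \cite{Fr}. The rest of (i) and (ii)
are Cartan's Theorems A and B. In (iii), Theorem A applied to the annihilators
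of the kernel and the cokernel gives a function which kills both and does not
vanish at $s$.
\epf

\section{The root algebra of a formal contraction}

\subsection{The root algebra: definition and base change}

Let $R[[\zeta]]=R[[\zeta_1,\dots,\zeta_n]]$ and $J=(\zeta_1,\dots,\zeta_n)$. By
{\bf formal coordinates} we mean $n$ elements of $J$ which give a basis of
$J/J^2$. Consider a formal map $\gamma$, with components in $J$ and linear part
$L\in\GL_n(R)$, and put $Tf:=f\circ\gamma$.

Denote by $p_j\in R[t]$ the characteristic polynomial of $T$ on
$J^j/J^{j+1}=\Sym^j(J/J^2)$. In terms of the eigenvalues of $L$, it is the
symmetric expression $\prod_{|\alpha|=j}(t-\lambda^\alpha)$. Put
\[ \Theta_d:=(p_0p_1\cdots p_d)^d,\qquad d\geq1. \]

\begin{definition}
Let $E_d(R):=\ker\Theta_d(T)\subset R[[\zeta]]$. The increasing union
$A(R):=\bigcup_dE_d(R)$ is called {\bf the root algebra} of $\gamma$.
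\end{definition}

It does not depend on the formal coordinates. To see that it is an algebra, take
$f,g\in E_d(R)$ and put $C=R[t]/(\Theta_d)$. The map $C\otimes_RC\to R[[\zeta]]$
taking $t^i\otimes t^j$ to $T^if\cdot T^jg$ intertwines $t\otimes t$ with $T$.
The characteristic polynomial of $t\otimes t$ is a power of
$\prod_{|\alpha|,|\beta|\leq d}(t-\lambda^{\alpha+\beta})$, which divides
$\Theta_{d'}$ for large $d'$. Hence $fg\in E_{d'}(R)$.

\begin{definition}
We call $\gamma$ {\bf a formal contraction} if $R$ is local with residue field
$\C$, and the eigenvalues of $L$ modulo the maximal ideal have absolute value
less than 1.
\end{definition}

Two monic polynomials over a local ring are comaximal when their reductions are
coprime. Therefore a formal contraction has the following property:
\begin{equation}\label{P}
\text{for each $d$, the polynomials $\Theta_d$ and $p_j$ are comaximal for
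$j\gg0$.}
\end{equation}
This property persists under any base change $R\to R'$, and we assume it
throughout this section.

\begin{claim}\label{jets}
For each $d$ and all large $e$, the projection to $R[[\zeta]]/J^e$ maps $E_d(R)$
isomorphically onto the kernel of $\Theta_d(T)$ in $R[[\zeta]]/J^e$.
Consequently, $A(R')=A(R)\otimes_RR'$ for any flat $R$-algebra $R'$.
\end{claim}

\pf
By \eqref{P} and the Cayley--Hamilton theorem, $\Theta_d(T)$ is invertible on
$J^j/J^{j+1}$ for all $j\geq e$, hence on $J^e$. The first assertion follows
from the snake lemma. The second holds because kernels commute with flat base
change.
\epf

\subsection{Weighted homogeneous coordinates}

This subsection is a form of the classical Poincar\'e--Dulac theorem. Formal
coordinates $z_1,\dots,z_n$ are called {\bf homogeneous} if they can be given
positive real weights $w_1,\dots,w_n$ so that each $Tz_i$ is a weighted
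homogeneous polynomial in $z$ of weight $w_i$.

\begin{claim}\label{homogeneous}
If $z_1,\dots,z_n$ are homogeneous coordinates, then $A(R)=R[z]$.
\end{claim}

\pf
Let $V_a$ be the span of the monomials in $z$ of weight $a$. It is $T$-invariant
and of finite rank. For large $d$ it is an invariant direct summand of
$R[[\zeta]]/J^{d+1}$, so it is killed by $\Theta_d(T)$. Thus $R[z]\subset A(R)$.
Conversely, the weighted homogeneous components of $f\in E_d(R)$ belong to
$E_d(R)$. Those of large weight lie in $J^e$, and vanish by Claim \ref{jets}.
\epf

\begin{lemma}\label{weights}
Let $R$ be a local ring with residue field $k$, and $\Lambda\subset\bar k^*$ the
group generated by the eigenvalues of the reduction of $L$. Let
$w:\Lambda\to\mathbb R$ be a homomorphism, called the weight, which is positive
on these eigenvalues. Assume that $p_1=\chi_1\cdots\chi_l$, where
$\chi_i\in R[t]$ is monic, all roots of its reduction have weight $a_i$, and the
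$a_i$ are distinct. Then $\gamma$ admits homogeneous coordinates.
\end{lemma}

\pstep
The $\chi_i$ are pairwise comaximal, so $J/J^2$ is the direct sum of the free
modules $\ker\chi_i(T)$. Give them the weights $a_i$. This defines a
$T$-invariant grading of $\bigoplus_jJ^j/J^{j+1}$, with components of finite
rank. Let $q_a$ be the characteristic polynomial of $T$ on the component of
weight $a$. The roots of its reduction have weight $a$, so the $q_a$ are
pairwise comaximal.

Each $R[[\zeta]]/J^e$ is killed by a finite product of the $q_a(T)$, hence it is
the direct sum of their kernels. The projectors onto these kernels are
polynomials in $T$, and are compatible for different $e$. In the limit we get a
projector of $R[[\zeta]]$ onto $V_a:=\ker q_a(T)$. It preserves each $J^j$, and
induces on $J^j/J^{j+1}$ the projection to the part of weight $a$. Therefore the
$J$-adic filtration on $V_a$ is finite, and its associated graded module is the
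component of weight $a$. In particular, $V_a$ is free, and $T$ acts on it with
characteristic polynomial $q_a$.

\step2
The product $V_aV_{a'}$ is killed by the characteristic polynomial of
$T\otimes T$ on $V_a\otimes V_{a'}$. This polynomial is comaximal with $q_b$ for
$b\neq a+a'$, so $V_aV_{a'}\subset V_{a+a'}$. Lift a basis of each
$\ker\chi_i(T)\subset J/J^2$ to $V_{a_i}\cap J$, and let $z_1,\dots,z_n$ be the
resulting formal coordinates. The monomials in $z$ of weight $a$ lie in $V_a$,
and their initial forms are a basis of its associated graded module. Hence they
are a basis of $V_a$. Since $TV_a\subset V_a$, the coordinates are homogeneous.
\epf

\begin{remark}\label{Hensel}
The lemma applies, with $w=-\log|\cdot|$, to any formal contraction over a
Henselian ring, for instance a complete local ring or a ring of convergent power
series.
\end{remark}

\subsection{Formal contractions over an arbitrary local ring}

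Over a ring which is not Henselian, the factorization in Lemma \ref{weights}
need not exist. The root algebra is polynomial nevertheless.

\begin{theorem}\label{formal}
Let $\gamma$ be a formal contraction over a local ring $R$. Then
$A(R)=R[y_1,\dots,y_n]$ for some formal coordinates $y_1,\dots,y_n$.
\end{theorem}

\pstep
The completion $\hat R$ is faithfully flat over $R$. By Claims \ref{jets},
\ref{homogeneous} and Remark \ref{Hensel}, we have
$A(R)\otimes_R\hat R=\hat R[z]$ with $z$ homogeneous. Hence $A(R)$ is finitely
generated. Also, for $I:=A(R)\cap J$, the map $I/I^2\to J/J^2$ is an
isomorphism. It is therefore enough to show that $A(R)$ is a polynomial algebra:
after a translation its generators lie in $I$, and then they are formal
coordinates.

\step2
We reduce to a universal example. Choose $m$ such that the reduction of $L$ has
no resonance with $|\alpha|>m$. For $j>m$, the operator
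$\psi\mapsto L\circ\psi-\psi\circ L$ on homogeneous polynomial maps of degree
$j$ is invertible, because its reduction is. Successive coordinate changes
$\Id+\psi$ then remove all terms of $\gamma$ of degree greater than $m$. So we
may assume that $\gamma$ is a polynomial map of degree at most $m$.

Let $\calp$ be the variety of polynomial maps $(\C^n,0)\to(\C^n,0)$ of degree at
most $m$ with invertible linear part. Let $R_0$ be its algebraic local ring at
the reduction of $\gamma$. The tautological map is a formal contraction over
$R_0$, and $\gamma$ is its image under a local homomorphism $R_0\to R$.

Suppose that $A(R_0)=R_0[y]$ for formal coordinates $y$. Then
$\hat R_0[y]=\hat R_0[z]$ with $z$ homogeneous. The images of $z$ in
$\hat R[[\zeta]]$ are again homogeneous coordinates, so
$A(\hat R)=\hat R[z]=\hat R[y]$. The inclusion $R[y]\subset A(R)$ becomes an
equality after tensoring with $\hat R$, hence it is an equality. Thus it remains
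to treat $R_0$.

\step3
Assume that $A(R_0)$ is not a polynomial algebra. Among the primes
$\p\subset R_0$ for which $A(R_0)_\p$ is not polynomial, choose a minimal one.
From now on, $R:=(R_0)_\p$, its residue field is $k$, and
$A:=A(R)=A(R_0)_\p$. We construct an \'etale neighbourhood over which $A$
becomes polynomial.

Let $\lambda_1,\dots,\lambda_n\in\bar k$ be the roots of the reduction of $p_1$,
and $G$ the Galois group of $k(\lambda_1,\dots,\lambda_n)$ over $k$. The ring
$D:=(R_0/\p)[\lambda_1,\dots,\lambda_n]$ is $G$-invariant and finite over
$R_0/\p$, and the $\lambda_i$ are units in it. Extend the residue map
$R_0/\p\to\C$ to a homomorphism $\varepsilon:D\to\C$. Then
$|\varepsilon(\lambda_i)|<1$ for all $i$. Therefore
\[ w(\mu):=-\sum_{\sigma\in G}\log|\varepsilon(\sigma\mu)| \]
is a $G$-invariant homomorphism on the group generated by the $\lambda_i$, and
it is positive on each $\lambda_i$. Grouping the roots by weight, we factor the
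reduction of $p_1$ over $k$ into pairwise coprime monic polynomials, of degrees
$n_1,\dots,n_l$.

Let $\calq$ be the scheme of maps in $\calp$ together with a factorization
$p_1=\chi_1\cdots\chi_l$ into monic polynomials of these degrees. It is finite
over $\calp$. The open subset $\calq^\circ$ where the factors are pairwise
coprime is \'etale over $\calp$. Our factorization defines a point
$q\in\calq^\circ$ over $\p$, with residue field $k$. Let $R'$ be the local ring
of $q$. Then $R\to R'$ is faithfully flat and induces an isomorphism of
completions. By Lemma \ref{weights} and Claim \ref{homogeneous},
\[ A':=A\otimes_RR'=R'[z_1,\dots,z_n]. \]
In particular $\p\neq0$, since otherwise $R'=k=R$.

We also need the geometry of $\calq^\circ$. A coprime factorization is the same
as an $L$-invariant decomposition $\C^n=\bigoplus W_i$, $\dim W_i=n_i$, with
disjoint spectra. The decompositions form an open subset of a product of
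Grassmannians. Over it, $\calq^\circ$ is open in the total space of the vector
bundle $\bigoplus\End(W_i)\oplus\{\text{non-linear terms}\}$. So $\calq^\circ$
is covered by Zariski open subsets of an affine space, and
\begin{equation}\label{rational}
R'\ \text{is a localization of a polynomial ring}\ \C[u_1,\dots,u_r]\
\text{at a prime.}
\end{equation}

\step4
We find a non-zero element $h$ in the maximal ideal of $R$ such that
\begin{equation}\label{dense}
R'=R+h^\nu R'\quad\text{for all }\nu\geq1.
\end{equation}
Let $B$ be the finite $R$-algebra of functions on
$\calq\times_\calp\operatorname{Spec}R$. It is semilocal, and $R'$ is its
localization at one of the maximal ideals. Choose $b\in B$ which lies in this
maximal ideal and in no other. Adding an element of $\p$ if necessary, we may
assume that $b\neq0$ in $R'$. Then $B/bB=R'/bR'$ is a finite $R$-module, with
completion $\hat R/b\hat R$; here we identify $\hat R'$ with $\hat R$. Hence the
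map $R\to R'/bR'$ is surjective, and its kernel $\mathfrak a$ satisfies
$\mathfrak a\hat R=b\hat R$. By Nakayama's lemma, $\mathfrak a=hR$ for a
non-zero non-unit $h$. From $h\hat R=b\hat R$ we get $hR'=bR'$. Thus
$R'=R+hR'$, and \eqref{dense} follows by iteration.

The primes of $R_h=R[h^{-1}]$ come from primes strictly contained in $\p$. By
the minimality of $\p$, Theorem \ref{BCW} applies to $A_h$. Since $I/I^2$ is
free by Step 1, Remark \ref{augmentation} gives $A_h=R_h[x_1,\dots,x_n]$. Both
$x$ and $z$ freely generate $A'_h$ over $R'_h$. So $z=g(x)$ for a polynomial
automorphism $g$ with coefficients in $R'_h$.

\step5
We approximate $g$ by an automorphism defined over $R_h$. Let $\nu\geq2$. Using
\eqref{rational} and \eqref{dense}, choose $\tilde u_i\in R$ with
$\tilde u_i\equiv u_i$ modulo $h^\nu R'$. The substitution
$u_i\mapsto\tilde u_i$ does not change a polynomial modulo $h^\nu R'$. So it
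takes the polynomials invertible in $R'$ to units of $R$, and extends to a
homomorphism of $\C$-algebras
\[ \phi:R'\to R,\qquad \phi(f)\equiv f\pmod{h^\nu R'}. \]
We have $\phi(h)\in h(1+h^{\nu-1}R')$. Hence $\phi(h)R'=hR'$, and
$\phi(h)R=hR$ by faithful flatness. Therefore $\phi$ extends to a homomorphism
$R'_h\to R_h$, and
\begin{equation}\label{close}
\phi(f)-f\in h^{\nu-1-e}R'\quad\text{for all } f\in h^{-e}R'.
\end{equation}
Applying $\phi$ to the coefficients of $g$ and $g^{-1}$, we obtain mutually
inverse polynomial automorphisms $\tilde g$ and $\tilde g^{-1}$ over $R_h$.
Their degrees are bounded independently of $\nu$. By \eqref{close}, their
coefficients converge $h$-adically to those of $g$ and $g^{-1}$ as
$\nu\to\infty$. So $\tilde g\circ g^{-1}$ and its inverse
$g\circ\tilde g^{-1}$ converge to the identity, and for large $\nu$ both have
coefficients in $R'$.

Put $y:=\tilde g(x)=(\tilde g\circ g^{-1})(z)$. The first expression shows that
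$y_i\in A_h$, and the second that $y_1,\dots,y_n$ freely generate $A'$ over
$R'$. By faithful flatness, $A_h/A$ injects into $A'_h/A'$, so $y_i\in A$. The
map from the polynomial algebra $R[y]$ to $A$ becomes an isomorphism over $R'$,
hence it is an isomorphism. This contradicts the choice of $\p$.
\epf

\section{Root functions on a family of contractions}

In this section $(X,\gamma)$ is a family of contractions over $S$, and
$X_U:=\pi^{-1}(U)$ for $U\subset S$. The polynomials $p_j$ and $\Theta_d$ are
symmetric in $\lambda_1(s),\dots,\lambda_n(s)$, so their coefficients are
holomorphic functions on all of $S$.

\subsection{The local normal form}

The next statement is essentially the Poincar\'e--Dulac theorem with parameters
(\cite{Br}, \cite{Ar}). We prove it in the form in which it is used.

\begin{proposition}\label{local}
Each $s_0\in S$ has a neighbourhood $U$ and a biholomorphism
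$(\pi,z):X_U\to U\times\C^n$, with $z=0$ on $U$, such that
$z\circ\gamma=G_s(z)$. Here the $i$-th component of $G_s$ is a weighted
homogeneous polynomial of the same weight as $z_i$, with coefficients
holomorphic in $s$. The weights are positive and independent of $s$.
\end{proposition}

\pstep
Choose a chart $U\times B$ around $s_0$ in $X$, with $B$ a ball in $\C^n$,
$\pi(s,\zeta)=s$ and $S=\{\zeta=0\}$, such that
$|\gamma_s(\zeta)|\leq\theta|\zeta|$ for some $\theta<1$. The Taylor series of
$\gamma$ in $\zeta$ is a formal contraction over $\calo_{S,s_0}$. By
Remark \ref{Hensel}, it has homogeneous coordinates $z_i$. They lie in
$E_d(\calo_{S,s_0})$ for some $d$. We show that they converge.

Let $H_e$ be the Banach space of bounded holomorphic functions on $U\times B$
which vanish to order at least $e$ along $\zeta=0$. By the Schwarz lemma,
$T=\gamma^*$ has norm at most $\theta^e$ on $H_e$. We may assume that the
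coefficients of $\Theta_d$ are bounded on $U$, and that its constant term is
bounded away from 0. Then $\Theta_d(T)$ is invertible on $H_e$ for large $e$,
and remains so when $U$ is shrunk.

Let $f$ be the part of $z_i$ of degree less than $e$ in $\zeta$. After shrinking
$U$, we have $\Theta_d(T)f\in H_e$. Hence $\Theta_d(T)f=\Theta_d(T)f'$ for some
$f'\in H_e$. By Claim \ref{jets}, $z_i=f-f'$ if $e$ was taken large enough.

\step2
Shrinking $U$ and $B$, we may assume that $(\pi,z)$ is an open embedding of
$U\times B$, and that $z\circ\gamma=G_s(z)$ there. The operator $T$ is
invertible on the polynomials of each weight, since its determinant is a unit.
So, on a smaller $U$, the map $G_s$ is a polynomial automorphism with inverse
holomorphic in $s$. It attracts a neighbourhood of 0 and commutes with the
weighted dilations, hence it attracts all of $\C^n$. The open sets
$\gamma^{-k}(U\times B)$ increase and cover $X_U$. On them, the maps
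$G_s^{-k}\circ z\circ\gamma^k$ agree, are injective on the fibers, and have
images which exhaust $\C^n$.
\epf

\subsection{The sheaf of root functions}

\begin{definition}
Let $\cale_d\subset\pi_*\calo_X$ be the kernel of $\Theta_d(\gamma^*)$. The
sheaf $\cala:=\varinjlim\cale_d$ is called {\bf the sheaf of root functions}.
\end{definition}

\begin{proposition}\label{coherent}
The sheaves $\cale_d$ are coherent. In the charts of Proposition \ref{local},
one has $\cala=\calo_U[z_1,\dots,z_n]$.
\end{proposition}

\pf
We may assume that $\delta\leq|\lambda_i(s)|\leq\theta<1$ on $U$, with
$\delta>0$. The operator $\gamma^*$ acts separately on the weighted homogeneous
components of a function. For large $a$, its eigenvalues on the polynomials of
weight $a$ are smaller than $\delta^d$ in absolute value, for all $s\in U$. So
$\Theta_d(\gamma^*)$ is invertible on these polynomials, and the sections of
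$\cale_d$ are polynomials in $z$ of bounded weight. Thus $\cale_d|_U$ is the
kernel of an endomorphism of a free sheaf of finite rank, and is coherent. Each
monomial in $z$ lies in some $\cale_d$ by Claim \ref{homogeneous}.
\epf

\subsection{Polynomial trivialization over a compact set}

A fiber-preserving biholomorphism $X_U\to N_U$, or $N_U\to N_U$, is called
{\bf normalized} if it takes the distinguished section to the zero section and
induces the identity on the normal bundle.

\begin{theorem}\label{compact}
Let $(X,\gamma)$ be a family of contractions over a Stein manifold $S$, and
$K\subset S$ a compact set. Then there is a normalized biholomorphism
$\Phi:X_U\to N_U$ over a neighbourhood $U$ of $K$, such that the maps
$\Phi\gamma^k\Phi^{-1}$, $k\in\mathbb Z$, are polynomial on the fibers, of
bounded degree.
\end{theorem}

\pstep
We may assume that $K$ is admissible. Put
$\mathbf A:=\bigcup_d\Gamma(K,\cale_d)$. By Proposition \ref{coherent},
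Claim \ref{Stein} (ii) and compactness, finitely many $f_j\in\mathbf A$ generate
the sheaf of algebras $\cala$ near $K$. Any $f\in\mathbf A$ is a section, near
$K$, of the coherent subsheaf spanned by the monomials in the $f_j$ up to some
degree. By Claim \ref{Stein} (ii), $f$ is a polynomial in the $f_j$ over
$\calo(K)$. So $\mathbf A$ is a finitely generated $\calo(K)$-algebra.

\step2
Fix $s\in K$, and put $\m=\m_s$, $R=\calo(K)_\m$. We identify $\mathbf A_\m$
with a root algebra. Choose $\zeta_1,\dots,\zeta_n\in\mathbf A$ which vanish on
$S$ and have independent differentials on $T_sX_s$. Let $\calj_e$ be the
quotient of $\calo_X$ by the $e$-th power of the ideal of $S$, considered as a
locally free $\calo_S$-module. The monomials $\zeta^\alpha$, $|\alpha|<e$, are a
basis of its stalk at $s$. By Claim \ref{Stein} (iii),
\[ \Gamma(K,\calj_e)_\m=R[[\zeta]]/J^e. \]
The action of $\gamma^*$ on these rings defines a formal contraction over $R$.

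For large $e$, the morphism from $\cale_d$ to the kernel of $\Theta_d(\gamma^*)$
in $\calj_e$ is bijective on the stalks at $s$. Indeed, by
Proposition \ref{coherent} and Claim \ref{homogeneous}, the stalk of $\cale_d$
is $E_d(\calo_{S,s})$, and Claim \ref{jets} applies. Using Claim \ref{Stein} and
then Claim \ref{jets} over $R$, we get $\Gamma(K,\cale_d)_\m=E_d(R)$. Hence
$\mathbf A_\m=A(R)$. By Theorem \ref{formal}, this is a polynomial algebra
generated by formal coordinates.

\step3
Let $\mathbf I\subset\mathbf A$ be the ideal of functions vanishing on $S$. The
differential $\mathbf I/\mathbf I^2\to\Gamma(K,N^*)$ is an isomorphism, because
by Step 2 it is so at each maximal ideal. By Theorem \ref{BCW} and
Remark \ref{augmentation}, there is an $\calo(K)$-linear map
$\sigma:\Gamma(K,N^*)\to\mathbf I$ whose image generates $\mathbf A$, and such
that $\sigma(\ell)$ has differential $\ell$. By Claim \ref{Stein} (ii), we can
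write $\Id_N=\sum_j\ell_j\otimes v_j$ with $\ell_j\in\Gamma(K,N^*)$ and
$v_j\in\Gamma(K,N)$. Put
\[ \Phi:=\sum_j\sigma(\ell_j)\,v_j. \]
This is a holomorphic map $X_U\to N_U$, for some $U\supset K$, and
$\ell\circ\Phi=\sigma(\ell)$ for all $\ell\in\Gamma(K,N^*)$.

Near $s\in K$, choose a chart as in Proposition \ref{local} and a frame of $N$.
Then $\Phi$ is a polynomial map $y=Q(z)$, whose components generate
$\cala_s=\calo_{S,s}[z]$. So $P\circ Q=\Id$ for a polynomial map $P$ with
coefficients holomorphic near $s$. On each fiber $Q$ has open image, hence also
$Q\circ P=\Id$. Thus $\Phi$ is a normalized biholomorphism near $K$. Finally,
$\Phi\gamma^k\Phi^{-1}=Q\circ G_s^k\circ P$ has bounded degree, because all
$G_s^k$ are weighted homogeneous, and finitely many charts cover $K$.
\epf

\section{Families of contractions over a Stein manifold}

\subsection{Approximation of non-linear automorphisms of a vector bundle}

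The following is a version of the Anders\'en--Lempert theorem with parameters.
For the trivial bundle, see \cite{Ku}.

\begin{proposition}\label{AL}
Let $N$ be a vector bundle on a Stein manifold $S$, $K\subset S$ an admissible
compact, and $F$ a normalized automorphism of $N$ over a neighbourhood of $K$.
Then $F$ is a limit, uniformly on compact subsets of $N_K$, of normalized
automorphisms defined over $S$.
\end{proposition}

\pstep
In rank one $F=\Id$, so let the rank be at least 2. Fix $k\geq2$. Let
$\ell,\ell'$ be global sections of $N^*$, and $v$ a global section of $N$ with
$\ell(v)=0$. The vertical vector fields
\begin{equation}\label{shears}
\ell^kv,\qquad \ell^{k-1}\ell'v
\end{equation}
are complete, because $\ell$ is constant along their trajectories. Their flows
are normalized. The same holds for their multiples by functions on $S$.

On a single vector space, the fields \eqref{shears} span all homogeneous vector
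fields of degree $k$ (\cite{An}, \cite{AL}). Moreover, a pair
$\ell_0\in N_s^*\setminus0$, $v_0\in N_s$ with $\ell_0(v_0)=0$ extends to a
global pair of this kind. Indeed, take any extensions $\ell$, $v'$, and a
section $v''$ with $\ell_0(v''(s))=1$, and put $v=\ell(v'')v'-\ell(v')v''$.
Therefore finitely many fields \eqref{shears} generate $\Sym^kN^*\otimes N$ near
$K$. By Claim \ref{Stein} (ii), a section of this bundle near $K$ is a
combination of them with coefficients in $\calo(K)$. By the Oka--Weil theorem,
these coefficients are uniform limits on $K$ of functions on $S$.

Expanding in a Taylor series along the fibers, we conclude that a vertical
vector field over a neighbourhood of $K$ which vanishes to second order on the
zero section is a limit, on compact subsets of $N_K$, of finite sums of global
complete fields with normalized flows.

\step2
The automorphisms $F_t(v):=t^{-1}F(tv)$ depend holomorphically on $t$, with
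$F_0=\Id$ and $F_1=F$. They form the flow of a time-dependent vertical vector
field which vanishes to second order on the zero section. Freeze the time on
short intervals, replace each frozen field by a sum as in Step 1, and apply the
Lie--Trotter product formula to the sums. As usual (\cite{FR},
\cite[Sections 4.8, 4.9]{Fo}), the resulting compositions of complete flows
approximate $F_1$ on any given compact subset of $N_K$.
\epf

\subsection{The triviality theorem}

\begin{theorem}\label{main}
Let $(X,\gamma)$ be a family of contractions over a Stein manifold $S$, and $N$
the normal bundle of $S$ in $X$. Then there exists a normalized biholomorphism
$X\to N$ over $S$.
\end{theorem}

\pstep
Choose exhaustions of $S$ by admissible compacts $K_j$ and of $X$ by compacts
$Q_j\subset\pi^{-1}(K_j)$, $j\geq1$. Fix a Hermitian metric on $N$, and let
$B_j(r)\subset N_{K_j}$ be the bundle of closed balls of radius $r$. Put
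$\epsilon_j=2^{-j-2}$. We construct normalized biholomorphisms $\Phi_j$ over
neighbourhoods of $K_j$, and numbers $r_j>0$ with $r_{j+1}\geq r_j+1$, such that
$\Phi_j(Q_j)\subset B_j(r_j)$ and the maps $h_j:=\Phi_{j+1}\circ\Phi_j^{-1}$
satisfy
\begin{equation}\label{near_id}
|h_j(v)-v|\leq\epsilon_j\quad\text{on }B_j(r_j+1).
\end{equation}
Theorem \ref{compact} gives $\Phi_1$. Given $\Phi_j$, choose $r_j$ large enough,
and take a normalized biholomorphism $\Psi$ over a neighbourhood of $K_{j+1}$.
By Proposition \ref{AL}, $F:=\Phi_j\circ\Psi^{-1}$ is $\epsilon_j$-close on
$F^{-1}(B_j(r_j+1))$ to a global normalized automorphism $\tilde F$. Then
$\Phi_{j+1}:=\tilde F\circ\Psi$ satisfies \eqref{near_id}.

\step2
By \eqref{near_id}, $h_j$ maps $B_j(r_j)$ into $B_{j+1}(r_{j+1})$, and the
compositions $h_k\circ\dots\circ h_j$ converge uniformly on $B_j(r_j)$ to a map
$H_j$. So the $\Phi_k$ converge locally uniformly to a holomorphic map
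$\Phi:X\to N$, equal to $H_j\circ\Phi_j$ on $\Phi_j^{-1}(B_j(r_j))$.

By the Cauchy estimates, the derivative along the fibers satisfies
$\|Dh_k-\Id\|\leq\epsilon_k$ on $B_k(r_k)$. Hence
$\|DH_j-\Id\|\leq e^{1/4}-1<\frac12$ on $B_j(r_j)$. Since the balls are convex
and $H_j$ fixes the zero section, $H_j$ is injective, and its image contains
$B_j(r_j/2)$. Therefore $\Phi$ is bijective. It is normalized, being a limit of
normalized maps.
\epf

Multiplication by $\frac12$ makes any vector bundle a family of contractions.
So a holomorphic submersion onto a Stein manifold admits a structure of a vector
bundle if and only if it admits a structure of a family of contractions.

\subsection{Two examples}

The first example shows that Theorem \ref{compact} cannot be improved to a
triangular normal form.

\begin{example}\label{no_triangular}
Let $S=\{0<|s|<1\}$, and consider the basins of 0 for the automorphisms
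\[ \gamma_s(x,y)=\bigl(sx+y^2,\ \tfrac14y+(sx+y^2)^2\bigr). \]
A triangular form depending holomorphically on $s$ would give a function $u$,
vanishing on $S$ and with non-zero differential there, such that
$u\circ\gamma_s=\mu(s)u$. The holomorphic function $\mu$ is an eigenvalue, so
$\mu\equiv s$ or $\mu\equiv\frac14$. In the first case take $s=\frac1{16}$. The
linear part of $u$ is $\alpha x$, and comparing the coefficients of $y^2$ gives
$\alpha=0$. In the second case take $s=\frac12$. The linear part of $u$ is
$\beta y$, and comparing the coefficients of $x^2$ gives $\beta=0$. Both are
impossible.
\end{example}

The second shows that some assumption on the base is necessary.

\begin{example}\label{non_Stein}
Let $(c_{ij})$ be a cocycle on a cover $\{U_i\}$ which represents a non-zero
class in $H^1(S,\calo_S)$. Glue the sets $U_i\times\C^2$, with fiber coordinates
$(x_i,y)$, by $x_i=x_j+c_{ij}y^2$. The map $(x_i,y)\mapsto(x_i/4,y/2)$ makes the
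result a family of contractions $X$ with trivial $N$. Suppose that $X$ is
isomorphic over $S$ to a vector bundle. Composing with a translation and a
linear map, we get a normalized isomorphism $X\to S\times\C^2$. Let $b_i$ be the
coefficient of $y^2$ in its first component, written in the $i$-th chart. Then
$b_j-b_i=c_{ij}$, a contradiction.
\end{example}

\section{Basins of attraction and Fatou components}

\subsection{Manifolds of attracting fixed points}

\begin{theorem}\label{basin}
Let $F$ be an automorphism of a complex manifold $M$, and $S\subset M$ a locally
closed Stein submanifold consisting of fixed points. Assume that all eigenvalues
of $DF$ on the normal bundle $N$ of $S$ have absolute value less than 1. Then
the set $W$ of points whose forward orbits converge to a point of $S$ is open,
and there is a biholomorphism $W\to N$ which takes $\lim_kF^k$ to the bundle
projection.
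\end{theorem}

\pf
Near a point of $S$, choose coordinates $(s,\zeta)$ with $S=\{\zeta=0\}$, such
that $F(s,\zeta)=(s',\zeta')$ satisfies $|\zeta'|\leq\theta|\zeta|$ and
$|s'-s|\leq C|\zeta|$, with $\theta<1$. The iterates converge uniformly on a
smaller neighbourhood, to a map with values in $S$. Hence $W$ is open, and $F^k$
converges locally uniformly on $W$ to a holomorphic map $\pi:W\to S$. This map
is the identity on $S$, so it is a submersion near $S$. Since $\pi\circ F=\pi$,
it is a submersion everywhere. Thus $(W,F)$ is a family of contractions, and
Theorem \ref{main} applies.
\epf

\begin{corollary}\label{stable}
Let $F_s$ be a holomorphic family of automorphisms of $M$, parametrized by a
Stein manifold $S$. Let $p(s)$ be an attracting or hyperbolic fixed point of
$F_s$, holomorphic in $s$, and $E\to S$ the bundle of stable subspaces. Then
there is a holomorphic map $E\to M$ which takes each $E_s$ biholomorphically
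onto the stable manifold of $p(s)$.
\end{corollary}

\pf
By the stable manifold theorem with parameters, the stable manifolds form a
complex manifold, injectively immersed in $S\times M$ and submersive over $S$.
It is a family of contractions with normal bundle $E$.
\epf

\subsection{Fatou components without rotation}

Let $F$ be an automorphism of a connected Stein manifold $M$. By a {\bf Fatou
component} we mean a connected component of the set of points having a
neighbourhood $V$ such that $\bigcup_{k\geq0}F^k(V)$ is relatively compact.

\begin{theorem}\label{Fatou}
Let $\Omega$ be a Fatou component which contains a periodic point $p$. Assume
that each multiplier of $p$ of absolute value 1 is a root of unity, and let $m$
be the number of these multipliers, counted with multiplicity. Then $\Omega$ is
biholomorphic to a holomorphic vector bundle over an $m$-dimensional Stein
submanifold $S\subset\Omega$ which consists of periodic points.
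\end{theorem}

\pstep
Replacing $F$ by an iterate, which does not change the Fatou components, we may
assume that $p$ is fixed and that its neutral multipliers are equal to 1. By the
Cauchy estimates, the powers of $F^*$ on each space of jets at $p$ are bounded.
So the other $n=\dim M-m$ multipliers have absolute value less than 1, and the
only eigenvalue of $F^*$ on the unit circle is 1. Hence the powers of $F^*$ on
the jets converge. By Montel's theorem and the identity principle, $F^k$
converges locally uniformly on $\Omega$ to a holomorphic map
$\rho:\Omega\to M$, with $F\circ\rho=\rho$.

The rank of $\rho$ is $m$ at $p$, hence at least $m$ on a dense open set. Since
$DF\circ D\rho=D\rho$, the characteristic polynomial of $D_{\rho(x)}F$ is
divisible by $(t-1)^m$ for all $x\in\Omega$. If $n=0$, then $F=\Id$ and there is
nothing to prove. Otherwise, let $\mu_1(x),\dots,\mu_n(x)$ be the remaining
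roots.

\step2
We show that $|\mu_i(x)|<1$. Suppose that $D_{\rho(x)}F$ has an eigenvalue
outside the closed unit disk. In a chart around $\rho(x)$, there is then a cone
which is preserved and uniformly expanded by all matrices close to
$D_{\rho(x)}F$. Since $F^k(x)\to\rho(x)$ and $F$ is invertible, the sequence
$D_xF^k$ is unbounded, contrary to Step 1. So the plurisubharmonic function
$\max_i\log|\mu_i|$ is non-positive on $\Omega$. It is negative at $p$, hence
everywhere by the maximum principle.

\step3
Let $Z\subset M$ be the analytic set of fixed points at which the characteristic
polynomial of $DF$ is divisible by $(t-1)^m$. Let $Z^\circ\subset Z$ be the open
subset where the other $n$ roots lie in the open unit disk. It is a Stein space,
being the preimage of the symmetrized polydisk under a holomorphic map from $Z$.

At a point of $Z^\circ$, the rank of $DF-\Id$ is at least $n$. So, near this
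point, $Z^\circ$ is contained in an $m$-dimensional submanifold. It follows that
the set $\Sigma$ of points where $Z^\circ$ has dimension $m$ is smooth, open and
closed in $Z^\circ$. In particular, $\Sigma$ is a Stein manifold. By Step 2,
$\rho(\Omega)\subset Z^\circ$. As the generic rank of $\rho$ is at least $m$,
the set $\rho(\Omega)$ lies in a connected component $S$ of $\Sigma$.

Theorem \ref{basin} applies to $S$, and its basin $W$ contains $\Omega$. On the
other hand, $W$ is connected, and the iterates of $F$ converge locally uniformly
on it. Therefore $\Omega=W$, which is biholomorphic to the normal bundle of $S$.
\epf

\end{document}
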